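\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\def\real{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\P{\mathcal{P}}
\def\bPhi{\mathbf{\Phi}}
\def\L{\mathbf{L}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\e{\mathbf{e}}
\def\p{\mathbf{p}}
\def\q{\mathbf{q}}
\def\r{\mathbf{r}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\def\x{\mathbf{x}}
\def\z{\mathbf{z}}
\def\aHB{\alpha_{\mathrm{HB}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}{Lemma}
\newtheorem{DEFI}{Definition}
\newtheorem{COROLLARY}{Corollary}

\begin{document}

\title{{\bf A Short Proof of Signal Recovery on Incoherent Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two signals, each drawn from its own nonlinear manifold, whose sum is observed through noisy linear measurements. Hegde and Baraniuk showed that their algorithm SPIN separates the signals at a geometric rate when the manifolds are incoherent and the measurements obey a restricted isometry property. We give a short, self-contained proof of this theorem. It treats the two signals as one point of the product manifold and expands a single projection inequality. The same argument improves the convergence rate and raises the admissible incoherence from $1/11$ to about $0.219$.
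\end{abstract}

\section{Introduction}

\subsection{Signal recovery from linear measurements}

Many separation problems ask for two structured signals $\a^*\in\A$ and $\b^*\in\B$ given only
\begin{equation}
\z=\bPhi(\a^*+\b^*)+\e .
\label{eq:meas}
\end{equation}
Here $\A,\B\subset\real^N$ are known manifolds, the matrix $\bPhi\in\real^{M\times N}$ may have few rows, and $\e$ is noise. For this problem, Hegde and Baraniuk~\cite{spin} proposed {\em Successive Projections onto INcoherent manifolds} (SPIN), which adds a common gradient step to both estimates and projects each back onto its manifold.

We give a simpler proof of their main result~\cite[Theorem 2]{spin}, under a weaker hypothesis. The full statement appears in Section~\ref{sec:main}. With the terms defined in Section~\ref{sec:geom}, it has the following consequence.

\begin{THEO}[Signal recovery]
\label{thm:vanilla}
Assume that $\A,\B$ are $\epsilon$-incoherent, that $\bPhi$ has restricted isometry constant $\delta$ on $\A\oplus\B$, and that $3\delta+5\epsilon<1$. If $\e=\mathbf{0}$, then SPIN with step size $1/(1+\delta)$ converges geometrically to $(\a^*,\b^*)$ from every starting point.
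\end{THEO}

The proof in~\cite{spin} follows the {\em sum} $\a+\b\in\real^N$. Since SPIN does not project this sum onto $\A\oplus\B$, a long expansion is needed to isolate the discrepancy, and further estimates are needed to bound the resulting cross terms. We follow the {\em pair} $(\a,\b)\in\real^{2N}$, which SPIN does project exactly onto $\A\times\B$. Both geometric hypotheses are used once, in the two-sentence proof of Lemma~\ref{lem:embed}. The rest is the short computation in Section~\ref{sec:theory}.

\subsection{Prior Work}

The analysis in~\cite{spin} extends the single-model arguments of Garg and Khandekar~\cite{grades} and of Shah and Chandrasekaran~\cite{mip}. Hegde~\cite{hegde} later adapted it to nonquadratic losses, keeping the expansion and the cross-term estimates. We know of no other proof of the two-manifold theorem.

Our ingredients are familiar. Comparing the projected point with the true signal is the basic step of~\cite{grades}; Blumensath~\cite{blumensath} and Golbabaee and Davies~\cite{golbabaee} use it for an arbitrary set on which the measurement map is bi-Lipschitz. Stacking two components into one vector is common in sparse demixing, for instance in the work of Soltani and Hegde~\cite{soltani}. The elementary estimate behind Lemma~\ref{lem:embed} also appears in the uniqueness lemma of~\cite{spin}.

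The theorems of~\cite{blumensath,golbabaee} do not cover SPIN even after stacking. They require a step size no larger than the reciprocal of the upper isometry constant, and on the product manifold the step of SPIN can exceed this limit by a factor of $1+\epsilon$. Our observation is that, when the projection inequality is written in terms of residuals, this excess costs only one inner product, with coefficient $2\epsilon$.

\subsection{Setup}

Vectors and matrices are set in boldface, and all norms are Euclidean. The word {\em manifold} carries no smoothness requirement: $\A$ and $\B$ may be any nonempty sets for which the projections below exist. We write $\C=\A\oplus\B=\{\a+\b:\a\in\A,\ \b\in\B\}$ and
\[
\w=(\a,\b)\in\real^{2N},\qquad \L=[\,\bPhi\ \ \bPhi\,],
\]
so that $\norm{\w}^2=\norm{\a}^2+\norm{\b}^2$ and $\L\w=\bPhi(\a+\b)$.

\section{Geometric Assumptions}
\label{sec:geom}

The assumptions are those of~\cite{spin}, written for unnormalized secants. Throughout, $\epsilon,\delta\in[0,1)$.

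\subsection{Manifold incoherence}

\begin{DEFI}
The manifolds $\A,\B$ are {\em $\epsilon$-incoherent} if $|\ip{\u}{\v}|\le\epsilon\norm{\u}\norm{\v}$ whenever $\u$ is a difference of two points of $\A$ and $\v$ is a difference of two points of $\B$.
\end{DEFI}

\subsection{Restricted isometry}

\begin{DEFI}
The matrix $\bPhi$ has the {\em restricted isometry property} (RIP) on $\C$ with constant $\delta$ if $(1-\delta)\norm{\x}^2\le\norm{\bPhi\x}^2\le(1+\delta)\norm{\x}^2$ whenever $\x$ is a difference of two points of $\C$.
\end{DEFI}

Together, the two properties say that $\L$ nearly preserves distances on $\A\times\B$. Put
\[
\lambda_-=(1-\delta)(1-\epsilon),\qquad
\lambda_+=(1+\delta)(1+\epsilon),\qquad
\kappa=\lambda_+/\lambda_- .
\]

\begin{LEMM}
\label{lem:embed}
If $\A,\B$ are $\epsilon$-incoherent and $\bPhi$ has the RIP on $\C$ with constant $\delta$, then for all $\w,\w'\in\A\times\B$,
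\[
\lambda_-\norm{\w-\w'}^2\le\norm{\L(\w-\w')}^2\le\lambda_+\norm{\w-\w'}^2 .
\]
\end{LEMM}
{\em Proof.} With $\w-\w'=(\u,\v)$, incoherence gives $2|\ip{\u}{\v}|\le\epsilon(\norm{\u}^2+\norm{\v}^2)$, so $\norm{\u+\v}^2$ lies between $(1-\epsilon)\norm{\w-\w'}^2$ and $(1+\epsilon)\norm{\w-\w'}^2$. Now apply the RIP to $\u+\v$, which is a difference of two points of $\C$. \qed

\subsection{Projections onto manifolds}

We let $\P_\A(\x)$ be a point of $\A$ nearest to $\x$, with ties broken arbitrarily. A {\em $\gamma$-approximate projection} returns a point of $\A$ whose squared distance to $\x$ exceeds the least possible by at most $\gamma$. The same conventions apply to $\B$.

\section{The SPIN Algorithm}
\label{sec:main}

Given a step size $\eta$ and a starting pair $(\a_0,\b_0)$, SPIN repeats the update
\begin{equation}
\r_k=\z-\bPhi(\a_k+\b_k),\qquad
\a_{k+1}=\P_\A(\a_k+\eta\bPhi^T\r_k),\qquad
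\b_{k+1}=\P_\B(\b_k+\eta\bPhi^T\r_k).
\label{eq:spin}
\end{equation}
As in~\cite{spin}, progress is measured by the error $\psi_k=\frac12\norm{\r_k}^2$. That paper starts at the origin, for which $\r_0=\z$.

\begin{THEO}[Main result]
\label{thm:recovery}
Let $\A,\B$ be $\epsilon$-incoherent, let $\bPhi$ have the RIP on $\C$ with constant $\delta$, and let $\z$ be given by (\ref{eq:meas}). Assume that
\begin{equation}
\alpha_0:=\frac{\kappa}{1-\epsilon}-1<1,
\qquad\text{or equivalently,}\qquad
\delta<\frac{1-5\epsilon+2\epsilon^2}{3-3\epsilon+2\epsilon^2}.
\label{eq:cond}
\end{equation}
Run SPIN with exact projections and $\eta=1/(1+\delta)$ from any $(\a_0,\b_0)\in\A\times\B$. For each $\alpha\in(\alpha_0,1)$ there is an explicit constant $\beta=\beta(\delta,\epsilon,\alpha)$ such that
\begin{equation}
\psi_k\le\alpha^k\psi_0+\beta\norm{\e}^2\qquad\text{for all }k\ge0 .
\label{eq:decay}
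\end{equation}
In particular, for any $\nu>0$, we have $\psi_k\le\beta\norm{\e}^2+\nu$ as soon as
\[
k\ge T:=\left\lceil\frac{1}{\log(1/\alpha)}\log\frac{\norm{\r_0}^2}{2\nu}\right\rceil .
\]
If $\e=\mathbf{0}$, then (\ref{eq:decay}) also holds with $\alpha=\alpha_0$.
\end{THEO}

\begin{THEO}[Approximate projections]
\label{thm:approx}
With $\gamma$-approximate projections, Theorem~\ref{thm:recovery} remains true after adding $\lambda_+\gamma/\big((1-\epsilon)(1-\alpha)\big)$ to each bound on $\psi_k$.
\end{THEO}

We compare Theorem~\ref{thm:recovery} with the original. The hypothesis in~\cite{spin} is $\delta<(1-11\epsilon)/(3+7\epsilon)$. It implies (\ref{eq:cond}), whose numerator is no smaller and whose denominator is no larger. The rate derived there can be rewritten as
\[
\aHB=\frac{\kappa}{1-\sigma}-1,\qquad \sigma=\frac{4\epsilon(1+\delta)}{\lambda_-}\ge4\epsilon ,
\]
and the original hypothesis says that $\kappa+2\sigma<2$. Under that hypothesis, therefore, $\alpha_0+3\epsilon\le\aHB<1$. So for $\epsilon>0$ we may take $\alpha=\aHB$ and obtain exactly the original iteration count, or take a smaller $\alpha$ and improve it.

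Our wording departs from the printed theorem in three places. Each departure is necessary, as the examples in Section~\ref{sec:conc} show.

First, the printed theorem bounds $\norm{\r_T}^2=2\psi_T$, although its proof bounds $\psi_T$, as we do. The printed inequality can fail when $\nu$ is comparable to $\norm{\z}^2$, but for small $\nu$ it too follows from (\ref{eq:decay}). Indeed, any $\alpha'\in(\alpha_0,\alpha)$ gives
\[
\norm{\r_T}^2\le2\beta(\delta,\epsilon,\alpha')\norm{\e}^2+2(\alpha'/\alpha)^T\nu ,
\]
and the last term is at most $\nu$ once $T$ is large. If we choose $\alpha>\sqrt{\alpha_0}$ and $\alpha'=\alpha^2$, this covers every $\nu\le\norm{\r_0}^2/4$.

Second, the formula for $\beta$ derived in~\cite{spin} is too small in general, so ours differs from it. In the single-manifold case $\epsilon=0$ with noise, the rate may be any $\alpha\in(\aHB,1)$, but in general not $\aHB$ itself.

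Third, we require the starting pair to lie in $\A\times\B$. The proof in~\cite{spin} uses this tacitly when it applies the RIP at $k=0$. For any other start, Theorem~\ref{thm:recovery} applies from $(\a_1,\b_1)$ onward, with $\r_1$ in place of $\r_0$.

\section{Analysis}
\label{sec:theory}

Everything follows from one bound on a single iteration.

\begin{LEMM}
\label{lem:iter}
In the setting of Theorem~\ref{thm:recovery}, put $c=\kappa-1-\epsilon$ and $t=(1-\epsilon)(\alpha-\alpha_0)>0$. Then
\[
\psi_{k+1}\le\alpha\psi_k+C\norm{\e}^2,\qquad\text{where}\quad C=\frac{\kappa+c^2/t}{2(1-\epsilon)} .
\]
\end{LEMM}
{\em Proof.} Let $\w_k=(\a_k,\b_k)$ and $\w^*=(\a^*,\b^*)$, so that $\L\w_k=\z-\r_k$ and $\L\w^*=\z-\e$. By (\ref{eq:spin}), $\w_{k+1}$ is a point of $\A\times\B$ nearest to $\w_k+\eta\L^T\r_k$. Hence
\begin{equation}
\norm{\w_{k+1}-\w_k-\eta\L^T\r_k}^2\le\norm{\w^*-\w_k-\eta\L^T\r_k}^2 ,
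\label{eq:proj}
\end{equation}
which expands to
\[
\norm{\w_{k+1}-\w_k}^2\le\norm{\w^*-\w_k}^2+2\eta\ip{\r_k}{\e-\r_{k+1}} .
\]
Multiply by $\lambda_+$ and apply Lemma~\ref{lem:embed} to the two squared distances. Since $\eta\lambda_+=1+\epsilon$, we get
\begin{equation}
\norm{\r_k-\r_{k+1}}^2\le\kappa\norm{\r_k-\e}^2+2(1+\epsilon)\ip{\r_k}{\e-\r_{k+1}} ,
\label{eq:res}
\end{equation}
that is,
\[
\norm{\r_{k+1}}^2\le(\kappa-1)\norm{\r_k}^2+\kappa\norm{\e}^2-2\epsilon\ip{\r_k}{\r_{k+1}}-2c\ip{\r_k}{\e} .
\]
By the AM-GM inequality, the last two terms are at most $\epsilon\norm{\r_k}^2+\epsilon\norm{\r_{k+1}}^2$ and $t\norm{\r_k}^2+(c^2/t)\norm{\e}^2$, respectively. Therefore
\[
(1-\epsilon)\norm{\r_{k+1}}^2\le(\kappa-1+\epsilon+t)\norm{\r_k}^2+(\kappa+c^2/t)\norm{\e}^2 .
\]
This is the claim, because $\kappa-1+\epsilon+t=(1-\epsilon)\alpha$. \qed

{\em Proof of Theorem~\ref{thm:recovery}.} Iterating Lemma~\ref{lem:iter} gives (\ref{eq:decay}) with $\beta=C/(1-\alpha)$, and $k\ge T$ ensures that $\alpha^k\psi_0\le\nu$. If $\e=\mathbf{0}$, the term $\ip{\r_k}{\e}$ is absent, so $t$ is not needed and the rate is $\alpha_0$. \qed

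{\em Proof of Theorem~\ref{thm:approx}.} The right side of (\ref{eq:proj}) gains $2\gamma$. The right side of (\ref{eq:res}) then gains $2\lambda_+\gamma$, and the bound in Lemma~\ref{lem:iter} gains $\lambda_+\gamma/(1-\epsilon)$. Iterate as before. \qed

{\em Proof of Theorem~\ref{thm:vanilla}.} The inequality $\delta<(1-5\epsilon)/3$ implies (\ref{eq:cond}), and $\w_1\in\A\times\B$ for every start. Lemma~\ref{lem:embed} and Theorem~\ref{thm:recovery} give $\lambda_-\norm{\w_k-\w^*}^2\le\norm{\r_k}^2\le\alpha_0^{k-1}\norm{\r_1}^2$ for $k\ge2$. \qed

\section{Applications}

The wider range (\ref{eq:cond}) improves the guarantee in~\cite[Corollary 1]{spin} for sparse representations in pairs of bases. Consider two orthonormal bases of $\real^N$, and let $\mu$ be the largest absolute inner product between a vector of one and a vector of the other. Let $\A$ and $\B$ consist of the signals that are $K_1$-sparse in the first basis and $K_2$-sparse in the second, respectively.

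\begin{COROLLARY}[SPIN for pairs of bases]
If $\z=\a^*+\b^*$ and
\[
K_1+K_2<\frac{5-\sqrt{17}}{4\mu}\approx\frac{0.219}{\mu},
\]
then SPIN with $\bPhi=\mathbf{I}$ and $\eta=1$ converges geometrically to $(\a^*,\b^*)$.
\end{COROLLARY}
{\em Proof.} As observed in~\cite{spin}, the coefficient vectors of unit secants of $\A$ and $\B$ have $\ell_1$-norms at most $\sqrt{2K_1}$ and $\sqrt{2K_2}$. We may thus take $\epsilon=2\mu\sqrt{K_1K_2}\le\mu(K_1+K_2)$. Then $1-5\epsilon+2\epsilon^2>0$, so (\ref{eq:cond}) holds with $\delta=0$, and we conclude as in the proof of Theorem~\ref{thm:vanilla}. \qed

The corresponding threshold in~\cite{spin} is $1/(11\mu)\approx0.091/\mu$.

\section{Discussion}
\label{sec:conc}

On the product manifold, incoherence and restricted isometry merge into one two-sided estimate, and the convergence of SPIN follows from one projection inequality. We close with an extension and with the examples promised in Section~\ref{sec:main}. Neither is needed for the proofs above.

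\medskip
{\bf\em More than two manifolds.} An extension to $Q$ components is suggested in~\cite{spin}. Suppose that the manifolds are pairwise $\epsilon'$-incoherent, that $\epsilon:=(Q-1)\epsilon'<1$, and that $\bPhi$ has the RIP on their sum. Their secants satisfy $|\sum_{i\ne j}\ip{\u_i}{\u_j}|\le\epsilon\sum_i\norm{\u_i}^2$, so Lemma~\ref{lem:embed} holds for $\L=[\,\bPhi\ \cdots\ \bPhi\,]$. Theorem~\ref{thm:recovery} and its proof then carry over unchanged.

\medskip
{\bf\em The form of the statement.} The following examples use $\B=\{\mathbf{0}\}$, $\epsilon=0$ and $\delta<1/3$, and they start at the origin. They thus meet the hypotheses printed in~\cite{spin}.

\begin{enumerate}
\item (Normalization and rate) Choose $\p,\q\in\real^2$ with $\norm{\p}^2=5/2$, $\norm{\q}^2=5/6$ and $\norm{\p-\q}=1$. These vectors are independent, so we can define $\bPhi\p=(1,1)$ and $\bPhi\q=(1,0)$. On $\A=\{\mathbf{0},\p,\q\}$ we have $\delta=1/5$ and $\aHB=1/2$. Let $\a^*=\p$ and $\e=(-s,0)$ with $0\le s<1/2$. The first projection minimizes $\norm{\a}^2-\frac53\ip{\z}{\bPhi\a}$, which equals $\frac53(s-\frac12)<0$ at both $\p$ and $\q$. So SPIN may choose $\a_1=\q$, giving $\r_0=(1-s,1)$ and $\r_1=(-s,1)$.

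For $s=0$ and any $\alpha\in(0,1)$, the choice $\nu=\alpha$ gives $T=1$, yet $\norm{\r_0}^2>\norm{\r_1}^2=1>\nu$. Hence $\psi_T$ cannot be replaced by $\norm{\r_T}^2$ for all $\nu$.

For small $s>0$, the choices $\alpha=\aHB$ and $\nu=\psi_0/2$ give $T=1$, yet $\psi_0-\nu\ge\psi_1-\nu\ge s/2$ while $\norm{\e}^2=s^2$. Hence no constant $\beta$ works at this rate.

\item (Noise constant) Let $0<\delta<1/3$, $\A=\{0,1\}\subset\real$, $\Phi=\sqrt{1-\delta}$, $a^*=1$ and $z=\kappa\Phi/2$. The point to be projected is $\eta\Phi z=1/2$, so SPIN may remain at $0$ forever. Since $e=(\kappa-2)\Phi/2$, this forces
\[
\beta\ge\frac{\kappa^2}{2(2-\kappa)^2}.
\]
The formula in~\cite{spin} gives the smaller value $1/(2(2-\kappa))$; its derivation replaces $\norm{\r_k-\e}$ by $\norm{\r_k}$ in the bound on the term $\mathbb{T}_1$. Our $\beta$ equals the lower bound when $\alpha=2(\kappa-1)/\kappa$, so it is best possible for $\epsilon=0$.

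\item (Starting point) Let $\bPhi=[\,1\ \ 0\,]$, $\a^*=(1,R)$ and $\e=\mathbf{0}$, and let $\A$ be the line through $\a^*$ in the direction $(2,1)$. Then $\delta=1/5$ and $z=1$, and (\ref{eq:spin}) gives $r_k=\frac25(1+3R)\,3^{-k}$ for $k\ge1$. As $R$ is arbitrary, no iteration count depending only on $\norm{\z},\nu,\delta,\epsilon$ is valid for a start outside $\A\times\B$.
\end{enumerate}

\end{document}
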